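\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linkcolor=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\vs}[1]{\mathrm{v}(#1)}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sm}{\smallsetminus}

\title[Points of a monotone function of given degree]{On the maximum number of relevant variables\\ of a monotone Boolean function of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ingo Wegener constructed in 1985 a monotone Boolean function which has a decision tree of depth $d$, hence degree at most $d$, and which depends on about $2^{d}/\sqrt{2\pi d}$ variables. The known upper bounds, due to Jake Wellens, have order $2^{d}$ for both parameters. Wellens posed the problem of closing the gap, and conjectured that the maximum is $o(2^{d})$ for decision trees. In this paper we prove that a monotone Boolean function of degree $d$ depends on at most $(1+o(1))2^{d}/\sqrt{2\pi d}$ variables. So the conjecture is true, and Wegener's example is asymptotically optimal both for degree and for depth.
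\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a finite set. A \emph{Boolean function} is a map $f:2^{V}\to\{0,1\}$, and it is \emph{monotone} if $f(X)\leq f(Y)$ whenever $X\subseteq Y$. The minimal sets on which a monotone function takes the value $1$ are its \emph{blocks}. The elements of $V$ on which $f$ really depends are its \emph{points} (or relevant variables), and $\vs{f}$ denotes their number. For a monotone function these are just the elements of the blocks.

\begin{definition}
Every function $f$ on $2^{V}$ has a unique expansion $f(X)=\sum_{T\subseteq X}\tilde{f}(T)$, which is its expression as a multilinear polynomial. A set $T$ with $\tilde{f}(T)\neq0$ is a \emph{monomial} of $f$, and the \emph{degree} $\deg f$ is the largest size of a monomial. The \emph{depth} of $f$ is the least number of adaptive questions of the form ``is $x$ in $X$?'' which always suffices to determine $f(X)$.
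\end{definition}

Nisan and Szegedy \cite{NS} proved that a Boolean function of degree $d$ has at most $d2^{d-1}$ points. Chiarelli, Hatami and Saks \cite{CHS} improved this to $O(2^{d})$, which is the correct order for unrestricted functions. We are concerned with the numbers
\begin{align*}
M(d)&:=\max\{\vs{f}: f\text{ is a monotone Boolean function of degree at most }d\},\\
M'(d)&:=\max\{\vs{f}: f\text{ is a monotone Boolean function of depth at most }d\}.
\end{align*}
The degree never exceeds the depth (see \cite{BdW}), so $M'(d)\leq M(d)$. Wegener's monotone address function \cite{Weg}, recalled in Construction~\ref{address}, shows that
\begin{equation}\label{lower}
M'(d)\geq d-1+\binom{d-1}{\lfloor(d-1)/2\rfloor}\sim\frac{2^{d}}{\sqrt{2\pi d}}.
\end{equation}
The best upper bounds known to us are those of Wellens \cite{Wel}:
\begin{equation}\label{wellens}
M(d)\leq1.325\cdot2^{d},\qquad M'(d)\leq2^{d-2}+2.
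\end{equation}
He singled out the gap between \eqref{lower} and \eqref{wellens}, for either parameter, as a fundamental problem left open by his work, and proposed the following.

\begin{conjecture}[Wellens]
$M'(d)=o(2^{d})$.
\end{conjecture}

Our main result (Theorem~\ref{main}) proves the conjecture and closes both gaps, including the constant factor:
\begin{equation}\label{result}
M(d)\sim M'(d)\sim\frac{2^{d}}{\sqrt{2\pi d}}.
\end{equation}
It follows that every monotone Boolean function with $n$ points has degree, and hence depth, at least
\[
\log_{2}n+\tfrac12\log_{2}\log_{2}n+\tfrac12\log_{2}(2\pi)-o(1),
\]
and that the constant term cannot be raised.

Our first step is similar in outline to an argument for a problem of Erd\H{o}s and Lov\'{a}sz \cite{EL} on the number of points in a maximal intersecting family of $k$-sets. Improving a bound of Tuza \cite{Tuza}, Majumder \cite{Maj} argued as follows. Points which share no block with a fixed point are merged into it, one after another. Each merged point leaves behind a pair of disjoint sets, and Bollob\'{a}s's inequality \cite{Bol} limits the number of these pairs. When no further merging is possible, the surviving points are governed by a smaller parameter.

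Bollob\'{a}s's inequality needs small sets, and cancellation in a polynomial can hide large ones. For instance, the function with blocks $\{w,x\},\{w,y\},\{w,z\},\{x,y,z\}$ has degree $3$, although all three other points must be fixed before it reduces to the variable $x$. We therefore work with monomials in place of blocks. In Theorem~\ref{peel} we take a maximal collection of disjoint largest monomials and merge the points of each. Every merged point leaves behind a function of low degree, in place of a pair of sets. Theorem~\ref{chain}, a random chain argument in the manner of Lubell \cite{Lub}, limits the number of these functions. By maximality, the degree in the surviving points has dropped by one. Iterating this step gives $M(d)=O(2^{d}/\sqrt{d})$, which already settles the conjecture (Corollary~\ref{order}). The idea of lowering the degree by hitting all the largest monomials goes back to Nisan and Smolensky (see \cite{BdW}) and is also used in \cite{CHS}.

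Two more results are needed for the constant. Let $\deg_{x}f$ be the largest size of a monomial containing the point $x$. In Theorem~\ref{weight} we prove that every monotone Boolean function satisfies
\begin{equation}\label{kraft}
\sum_{x}2^{-\deg_{x}f}\leq\frac12.
\end{equation}
This sum was introduced in \cite{CHS}. Wellens bounded it by $1.325$, and we refine his technique of fixing the points of a smallest certificate. The constant $\frac12$ is best possible, and \eqref{kraft} gives $M(d)\leq2^{d-1}$ for every $d\geq1$. The second result, Theorem~\ref{inner}, allows us to apply \eqref{kraft} to just two functions along each chain. The general scheme of separating rare points from frequent ones, and treating the rare ones by a weighted inequality, is modelled on the recent asymptotic solution of the Erd\H{o}s--Lov\'{a}sz problem by Iarovikova, Kupavskii, Liu, Lobatskii and Shubin \cite{IKLLS}.

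We do not determine $M(d)$ or $M'(d)$ exactly. Construction~\ref{address} shows that the inequality in \eqref{lower} is strict for large $d$.

\section{Proofs}

The terms monomial, degree and point make sense for any function $u$ from $2^{V}$ to a real vector space, and the points of $u$ are the elements of its monomials. Write $X^{j}$ for the symmetric difference of $X$ and $\{j\}$. The pair $\{X,X^{j}\}$ is an \emph{edge} in direction $j$, and $u$ \emph{changes} across it if $u(X)\neq u(X^{j})$. Let $\mu(u)$ be the proportion of sets $X$ with $u(X)\neq0$, and put
\[
\partial_{j}u(X):=u(X\cup\{j\})-u(X\sm\{j\}),\qquad I(u):=\sum_{j\in V}\mu(\partial_{j}u).
\]
We use three standard inequalities for a nonzero function $u$ of degree at most $D$:
\begin{align}
\mu(u)&\geq2^{-D},\label{SZ}\\
I(u)&\geq2^{1-D}\,\vs{u},\label{NS}\\
I(u)&\geq2\mu(u)\log_{2}(1/\mu(u)).\label{iso}
\end{align}
For \eqref{SZ}, note that a largest monomial $T$ survives however we fix the elements outside $T$. Inequality \eqref{NS}, from \cite{NS}, is \eqref{SZ} applied to the derivatives. Inequality \eqref{iso} is the edge isoperimetric inequality of the cube \cite{Har,Hart} applied to the support of $u$.

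A \emph{chain} will always be a maximal chain in $2^{V}$, obtained by adding the elements one at a time. Let $\ch(u)$ be the expected number of edges of a uniformly random chain across which $u$ changes.

For a Boolean function $f$ and $J\subseteq V$, let $\deg_{J}f$ be the maximum of $|T\cap J|$ over the monomials $T$ of $f$. When $J$ is understood and $\omega\subseteq V\sm J$, we write
\[
f_{\omega}(Y):=f(Y\cup\omega)=\sum_{T\subseteq Y}c_{T}(\omega)\qquad(Y\subseteq J).
\]
Then $\deg f_{\omega}\leq\deg_{J}f$. The function $c_{T}$ is nonzero exactly when $T$ is the intersection of $J$ with a monomial of $f$, and in that case $\deg c_{T}\leq\deg f-|T|$. If $f$ is monotone, then each $f_{\omega}$ is monotone, and $f_{\omega}\leq f_{\omega'}$ for $\omega\subseteq\omega'$.

\begin{construction}\label{address}
Let $g$ be a nonconstant monotone Boolean function of depth $t<d$. Take a set $S$ of $d-t$ elements and put $h=\lfloor(d-t)/2\rfloor$. For each $h$-subset $A$ of $S$ take a copy $g_{A}$ of $g$ on its own new points. Define $f(X)$ to be $0$ if $|X\cap S|<h$, to be $1$ if $|X\cap S|>h$, and to be the value of $g_{X\cap S}$ otherwise. Then $f$ is monotone, has depth at most $d$, and
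\[
\vs{f}=d-t+\vs{g}\binom{d-t}{h}.
\]
When $g$ is a single variable, this is Wegener's function and gives \eqref{lower}. The function $g$ with blocks $\{w,x\},\{x,y\},\{y,z\}$ has depth $3$ and four points. It gives the same asymptotics, and strictly more points for large $d$.
\end{construction}

\begin{theorem}\label{chain}
Let $d,s$ be positive integers, and let $u_{1},\ldots,u_{m}$ be functions of degree at most $d$ with $\mu(u_{i})\geq2^{s-d}$. Then
\[
m\leq4\sum_{i=1}^{m}\mu(u_{i})+\frac{\sqrt{s+1}}{2^{s/2}}\cdot\frac{2^{d-1}}{\sqrt{d}}\sum_{i=1}^{m}\ch(u_{i}).
\]
\end{theorem}
\begin{proof}
The first term accounts for the functions with $\mu(u_{i})>\frac14$. Let $u$ be one of the others. Then $s\leq d-2$, and $u$ has $N\geq1$ points. A random chain induces a random chain on the subsets of these points. An edge whose lower end has size $a$ lies on the induced chain with probability
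\[
\frac{1}{N\binom{N-1}{a}}\geq\frac{2^{1-N}}{\sqrt{N}},
\]
since $\binom{N-1}{a}\leq2^{N-1}/\sqrt{N}$. The function $u$ changes across $2^{N-1}I(u)$ of the edges. Using \eqref{NS} we get
\[
\ch(u)\geq\frac{I(u)}{\sqrt{N}}\geq\sqrt{2^{1-d}I(u)}.
\]
As $t\log_{2}(1/t)$ increases on $(0,\frac14]$, inequality \eqref{iso} gives $I(u)\geq2^{s-d+1}(d-s)$. Also $(d-s)(s+1)\geq d$. Hence $\ch(u)\geq2^{1-d}2^{s/2}\sqrt{d/(s+1)}$, so $u$ contributes at least $1$ to the second term.
\end{proof}

\begin{theorem}\label{peel}
Let $f$ be a monotone Boolean function on $2^{V}$ of degree at most $d$, where $d\geq1$. For every integer $R\geq0$ there is a set $J\subseteq V$ with $\deg_{J}f\leq R$ and
\[
|V\sm J|\leq4d^{3}+\varepsilon_{R}\frac{2^{d}}{\sqrt{d}},\qquad\text{where }\ \varepsilon_{R}:=\sum_{r>R}\frac{r^{2}\sqrt{r+1}}{2^{r/2}}.
\]
\end{theorem}
\begin{proof}
Suppose that $1\leq r\leq d$ and that we have a set $J$ with $\deg_{J}f\leq r$. Choose a maximal collection $T_{1},\ldots,T_{m}$ of pairwise disjoint $r$-subsets of $J$ such that every $c_{T_{i}}$ is a nonzero function. By maximality, the set $J'=J\sm(T_{1}\cup\cdots\cup T_{m})$ has $\deg_{J'}f\leq r-1$. To bound $m$, put
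\[
u_{i}(\omega):=f_{\omega}(T_{i})-f_{\omega}(\emptyset)\qquad(\omega\subseteq V\sm J).
\]
This is a Boolean function of degree at most $d$. If $c_{T_{i}}(\omega)\neq0$, then $f_{\omega}$ is not constant on the subsets of $T_{i}$, so $u_{i}(\omega)=1$ by monotonicity. Thus \eqref{SZ} gives $\mu(u_{i})\geq\mu(c_{T_{i}})\geq2^{r-d}$.

\smallskip
\noindent\textsf{Claim:} On any chain in $2^{V\sm J}$, at most $r$ of the functions $u_{i}$ ever take the value $1$.

\smallskip
\noindent\texttt{Proof of the Claim:} Let $K$ be the set of indices of these functions, and assume $K\neq\emptyset$. Let $\omega$ be the last member of the chain with $f_{\omega}(\emptyset)=0$. By monotonicity, $f_{\omega}(T_{i})=1$ for every $i\in K$. In $f_{\omega}$, merge the points of $T_{i}$ into a single variable for each $i\in K$, and set all the remaining variables to $0$. These operations do not raise the degree. The result is the disjunction of $|K|$ variables, whose degree is $|K|$. Hence $|K|\leq r$, as claimed.

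\smallskip
Each $u_{i}$ is a difference of two monotone Boolean functions, so it changes at most twice along a chain. The Claim now gives $\sum\mu(u_{i})\leq r$ and $\sum\ch(u_{i})\leq2r$. By Theorem~\ref{chain},
\[
|J\sm J'|=rm\leq4r^{2}+\frac{r^{2}\sqrt{r+1}}{2^{r/2}}\cdot\frac{2^{d}}{\sqrt{d}}.
\]
Start from $J=V$ and apply this step for $r=d,d-1,\ldots,R+1$.
\end{proof}

\begin{corollary}\label{order}
$M(d)=O(2^{d}/\sqrt{d})$.
\end{corollary}
\begin{proof}
Take $R=0$ in Theorem~\ref{peel}. Then $J$ contains no point of $f$.
\end{proof}

The rest of the paper determines the constant.

\begin{lemma}\label{connected}
\textup{(a)} Join two points of a Boolean function if they lie in a common monomial. The resulting graph is connected.

\textup{(b)} Two nonconstant monotone Boolean functions $g\leq g'$ have a common point. If $g\neq g'$, they have a common point $y$ with $\partial_{y}g\neq\partial_{y}g'$.
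\end{lemma}
\begin{proof}
A sum of two nonconstant functions with disjoint point sets takes at least three values. This proves (a).

Let $C$ be the set of common points of $g$ and $g'$. If $C$ were empty, the point set $X$ of $g$ would have $g(X)=1$ and $g'(X)=g'(\emptyset)=0$. So $C\neq\emptyset$. Suppose $\partial_{y}g=\partial_{y}g'$ for every $y\in C$. Then a monomial of either function which meets $C$ has the same coefficient in both, and so lies inside $C$. By (a), $C$ is the point set of both functions. Hence $g-g'$ is constant, and it vanishes at $\emptyset$.
\end{proof}

Put $w_{x}(f):=2^{-\deg_{x}f}$ if $x$ is a point of $f$, and $w_{x}(f):=0$ otherwise. Let $W(f):=\sum_{x}w_{x}(f)$.

\begin{theorem}\label{weight}
Every monotone Boolean function $f$ has $W(f)\leq\frac12$. In particular $\vs{f}\leq2^{\deg f-1}$.
\end{theorem}
\begin{proof}
We use induction on $\vs{f}$, and may assume that $f$ is not constant. Let $a=a(f)$ be the least size of a set $A$ with $f(A)=1$, and $b=b(f)$ the least size of a set $B$ with $f(V\sm B)=0$. Fix such sets $A$ and $B$ of least size. They intersect, by monotonicity. The \emph{dual} function $1-f(V\sm X)$ has the same weights as $f$, with $a$ and $b$ interchanged. So we may assume $a\leq b$.

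We begin with three facts, valid for every nonconstant monotone $f$. First, let $x$ be a point, and let $X$ contain each element of $V\sm\{x\}$ independently with probability $p$. The probability that $\partial_{x}f(X)=1$ is a nonzero polynomial in $p$ of degree at most $\deg_{x}f-1$. Every $X$ with $\partial_{x}f(X)=1$ contains at least $a-1$ and omits at least $b-1$ elements of $V\sm\{x\}$, so this polynomial is divisible by $p^{a-1}(1-p)^{b-1}$. Therefore
\begin{equation}\label{ab}
w_{x}(f)\leq2^{1-a-b}.
\end{equation}

Next, let $f_{0}\leq f_{1}$ be the two functions obtained by fixing $x$. Then
\begin{equation}\label{sub}
w_{y}(f)\leq\tfrac12\bigl(w_{y}(f_{0})+w_{y}(f_{1})\bigr)\qquad(y\neq x).
\end{equation}
Indeed, if $y$ is a point of both functions, then $w_{y}(f)\leq w_{y}(f_{i})$ for $i=0,1$. If it is a point of $f_{i}$ only, then $\partial_{y}f$ is the product of $\partial_{y}f_{i}$ with the variable $x$ or its negation, so $\deg_{y}f=\deg_{y}f_{i}+1$.

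Thirdly, if $a,b\geq2$, then neither $f_{0}$ nor $f_{1}$ is constant, and they have a common point $y$ by Lemma~\ref{connected}. Summing \eqref{sub} over the points other than $x$ and $y$ gives
\begin{equation}\label{split}
W(f)\leq w_{x}(f)+\tfrac12(W_{0}+W_{1}),\qquad W_{i}:=W(f_{i})-w_{y}(f_{i})+w_{y}(f)\leq W(f_{i}).
\end{equation}

Suppose now that $a=1$, say $A=\{x\}$. Then $1-f$ is the product of $1-f_{0}$ with the negation of $x$, so $\deg_{x}f=\deg f$. By \eqref{sub} and induction,
\begin{equation}\label{or}
W(f)\leq2^{-\deg f}+\tfrac14.
\end{equation}
This suffices unless $\deg f=1$, in which case $f$ is a single variable and $W(f)=\frac12$.

So let $2\leq a\leq b$. Fix all the points of $A$, in the $2^{a}$ possible ways. At least one of the resulting functions is constant. By \eqref{ab}, repeated use of \eqref{sub} for the points outside $A$, and induction,
\[
W(f)\leq a2^{1-a-b}+\tfrac12(1-2^{-a}).
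\]
This is at most $\frac12$ when $4a\leq2^{b}$. Only the cases $a=b=2$ and $a=b=3$ remain.

\smallskip
\noindent\textsf{Claim:} Let $h$ be monotone with $\vs{h}\leq\vs{f}$, $a(h)=2$ and $b(h)\geq t\geq2$. If \eqref{split} is applied to $h$ at a point $x$ of a block of size $2$, then $W_{1}\leq\frac14+2^{-t-1}$.

\smallskip
\noindent\texttt{Proof of the Claim:} We have $a(h_{1})=1$ and $b(h_{1})\geq t$. So $\deg h_{1}\geq t$ by \eqref{ab}, and $h_{1}$ satisfies \eqref{or}. If $\deg h_{1}>t$, we are done. If $\deg h_{1}=t$, then $w_{y}(h_{1})\geq2^{-t}$, while $w_{y}(h)\leq2^{-t-1}$ by \eqref{ab}. Hence $W_{1}\leq(2^{-t}+\frac14)-2^{-t}+2^{-t-1}$, as claimed.

\smallskip
Take $x\in A\cap B$. If $a=b=2$, the Claim for $f$ and for its dual gives $W_{0},W_{1}\leq\frac38$. So $W(f)\leq\frac18+\frac38=\frac12$ by \eqref{ab} and \eqref{split}.

If $a=b=3$, then $a(f_{1})=2$ and $b(f_{1})\geq3$. Applying \eqref{ab}, \eqref{split} and the Claim to $h=f_{1}$, we get
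\[
W(f_{1})\leq\tfrac1{16}+\tfrac12\left(\tfrac12+\tfrac5{16}\right)=\tfrac{15}{32}.
\]
Dually $W(f_{0})\leq\frac{15}{32}$. Hence $W(f)\leq\frac1{32}+\frac{15}{32}=\frac12$.
\end{proof}

Given $f$, $J$ and a point $x\in J$ of $f$, define
\[
u_{x}(\omega):=\partial_{x}f_{\omega}\qquad(\omega\subseteq V\sm J).
\]
Its values lie in the Euclidean space $H$ of real functions on $2^{J}$, with the mean square norm. We have $\deg u_{x}\leq\deg f$, and $u_{x}(\omega)\neq0$ exactly when $x$ is a point of $f_{\omega}$. Call an edge of $2^{V\sm J}$ \emph{inner for $x$} if the values of $u_{x}$ at its two ends are distinct and both nonzero.

\begin{theorem}\label{inner}
Fix positive integers $R$ and $s$. Let $f$ be a monotone Boolean function with $\deg f\leq d$ and $\deg_{J}f\leq R$, and let $x\in J$ be a point of $f$ with $\mu(\partial_{x}f)\leq2^{s-d}$. Then
\[
\mu(u_{x})\leq2^{R+s-d},\qquad\vs{u_{x}}\leq2^{s+1}d,
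\]
and the number of edges which are inner for $x$ is $o(d2^{-d})\cdot2^{|V\sm J|}$ as $d\to\infty$, uniformly in $f$, $J$ and $x$.
\end{theorem}
\begin{proof}
Write $u=u_{x}$, $g=\partial_{x}f$ and $L=2^{s}$. The values of $u$ are Boolean functions of degree at most $R$. By \eqref{SZ}, $\mu(g)\geq2^{-R}\mu(u)$, which is the first assertion. For the same reason, distinct values of $u$ are at squared distance at least $2^{-R}$ in $H$.

Expand $g=\sum_{S}\hat{g}(S)\chi_{S}$, where $\chi_{S}(X)=(-1)^{|S\cap X|}$. The coefficients $\tilde{g}(T)$ are integers and vanish for $|T|>d$. So every $\hat{g}(S)$ is an integer multiple of $2^{-d}$, and vanishes for $|S|>d$. Parseval's identity now gives
\[
\sum_{S}|\hat{g}(S)|\leq2^{d}\sum_{S}\hat{g}(S)^{2}=2^{d}\mu(g)\leq L,\qquad I(g)=4\sum_{S}|S|\hat{g}(S)^{2}\leq4dL2^{-d}.
\]
By \eqref{NS}, $\vs{u}\leq\vs{g}\leq2dL$, which is the second assertion. Grouping the terms of the expansion, we may also write
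\[
u(\omega)=\sum_{S}\chi_{S}(\omega)\,z_{S},\qquad\sum_{S}\|z_{S}\|\leq L,
\]
where $S$ now runs over some subsets of $V\sm J$, and the $z_{S}$ are nonzero vectors in $H$. Let $U$ be the support of $u$, and fix $\delta>0$.

\smallskip
\noindent\textsf{Claim:} The set $V\sm J$ can be partitioned into at most $C=C(R,s,\delta)$ classes so that, for $j$ and $j'$ in the same class, $u(\omega^{j})=u(\omega^{j'})$ for all but at most $\delta|U|$ sets $\omega\in U$.

\smallskip
\noindent\texttt{Proof of the Claim:} Give the space of functions $U\to H$ the mean square norm. Define a linear map $\Phi$ into this space by sending the members $e_{S}$ of an orthonormal basis to the functions $\omega\mapsto\|z_{S}\|^{-1/2}\chi_{S}(\omega)z_{S}$. The squares of the singular values of $\Phi$ have sum $\sum\|z_{S}\|\leq L$. The function $\varphi_{j}(\omega):=u(\omega^{j})$ is the image of $\sum_{S}\chi_{S}(\{j\})\|z_{S}\|^{1/2}e_{S}$, a vector of norm at most $\sqrt{L}$.

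For any $\eta>0$, at most $L/\eta^{2}$ singular values exceed $\eta$. So all the $\varphi_{j}$ lie within distance $\eta\sqrt{L}$ of one ball of radius $L$ in a subspace of dimension at most $L/\eta^{2}$. Choose $\eta$ small in terms of $R,s,\delta$, and take an $\eta$-net of this ball. This divides the $\varphi_{j}$ into a bounded number of classes of squared diameter at most $\delta2^{-R}$. Since distinct values of $u$ are at squared distance at least $2^{-R}$, the Claim follows.

\smallskip
Let $j,j',j''$ be distinct elements of one class. Let $Z$ be the set of those $\omega\in U$ for which $u(\omega^{j}),u(\omega^{j'}),u(\omega^{j''})$ are not all equal, so that $|Z|\leq2\delta|U|$. Consider an inner edge in direction $j$. We can name its ends $\omega,\omega^{j}$ and choose $Y\subseteq J$ so that $g(Y\cup\omega)=1$ and $g(Y\cup\omega^{j})=0$. We assert that one of $\omega,\omega^{j},\omega^{j'},\omega^{j''}$ belongs to $Z$.

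Suppose not. Then $u(\omega^{j})=u(\omega^{j'})=u(\omega^{j''})\neq0$, so these three neighbours of $\omega$ lie in $U\sm Z$. Two of $j,j',j''$, say $i$ and $i'$, are both inside $\omega$ or both outside it. As $\omega^{i}\in U\sm Z$, we have $u((\omega^{i})^{i'})=u((\omega^{i})^{i})=u(\omega)$. Hence $g$ takes the values $1,0,1$ on the nested sets
\[
Y\cup\omega,\qquad Y\cup\omega^{i},\qquad Y\cup(\omega^{i})^{i'}.
\]
This is impossible: if $X_{1}\subseteq X_{2}\subseteq X_{3}$ and $g(X_{1})=g(X_{3})=1$, then monotonicity gives $f(X_{2}\cup\{x\})=1$ and $f(X_{2}\sm\{x\})=0$.

So there are at most $4|Z|\leq8\delta|U|$ inner edges in any direction whose class has three or more elements. There are at most $2C$ other directions, each with at most $|U|$ inner edges. Only the points of $u$ can be directions of inner edges. The total is therefore at most $(2C+16\delta dL)|U|$. Since $\delta$ was arbitrary and $|U|\leq2^{R+s-d}2^{|V\sm J|}$, the proof is complete.
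\end{proof}

\begin{theorem}\label{main}
As $d\to\infty$,
\[
M(d)\sim M'(d)\sim\frac{2^{d}}{\sqrt{2\pi d}}.
\]
\end{theorem}
\begin{proof}
By \eqref{lower} it is enough to bound $M(d)$ from above. Fix positive integers $R,s,A$. The symbols $O$ and $o$ refer to $d\to\infty$, and the estimates depend only on $R,s,A$. Let $f$ be a monotone Boolean function of degree at most $d$ with point set $V$, and let $J$ be given by Theorem~\ref{peel}.

Call $x\in J$ \emph{frequent} if $\mu(\partial_{x}f)>2^{s-d}$. For such a point, $\mu(u_{x})\geq2^{s-d}$. By Theorem~\ref{weight} each $f_{\omega}$ has at most $2^{R-1}$ points, so $\sum_{x}\mu(u_{x})\leq2^{R-1}$. Whenever $f_{\omega}$ changes along a chain, its mean increases by at least $2^{-R}$, by \eqref{SZ}. So it changes at most $2^{R}$ times, and each change affects at most $2^{R}$ of the $u_{x}$. Thus $\sum_{x}\ch(u_{x})\leq4^{R}$, and Theorem~\ref{chain} bounds the number of frequent points.

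Delete the frequent points from $J$. From now on $J$, $f_{\omega}$, $c_{T}$ and $u_{x}$ refer to the smaller set. We still have $\deg_{J}f\leq R$, Theorem~\ref{inner} applies to every $x\in J$, and
\begin{equation}\label{outside}
|V\sm J|\leq\left(\varepsilon_{R}+\frac{4^{R}\sqrt{s+1}}{2^{s/2}}+o(1)\right)\frac{2^{d}}{\sqrt{d}}.
\end{equation}

For each $x\in J$ choose a largest set $T_{x}\subseteq J$ such that $x\in T_{x}$ and $c_{T_{x}}$ is a nonzero function. Put $r_{x}=|T_{x}|$. Call an edge $\{\omega,\omega'\}$ of $2^{V\sm J}$ \emph{terminal} if $f_{\omega}\neq f_{\omega'}$ and at least one of these two functions is constant. Let $\tau_{x}$ be the expected number of terminal edges of a random chain across which $c_{T_{x}}$ changes.

A chain has at most two terminal edges, one where $f_{\omega}$ ceases to be $0$ and one where it becomes $1$. Suppose that $f_{\omega'}$ is constant and $c_{T_{x}}$ changes across $\{\omega,\omega'\}$. Then $T_{x}$ is a monomial of $f_{\omega}$, and so $\deg_{x}f_{\omega}=r_{x}$. By Theorem~\ref{weight}, the sum of $2^{-r_{x}}$ over all such $x$ is at most $\frac12$ for each terminal edge. Therefore
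\begin{equation}\label{budget}
\sum_{x\in J}2^{-r_{x}}\tau_{x}\leq1.
\end{equation}

\smallskip
\noindent\textsf{Claim:} Put $\gamma_{A}=\int_{-A}^{A}e^{-2t^{2}}\,dt$. Then $2^{-r_{x}}\tau_{x}\geq(1-o(1))\,\gamma_{A}2^{1-d}\sqrt{d}$, uniformly for $x\in J$.

\smallskip
\noindent\texttt{Proof of the Claim:} We first show that almost all edges across which $c_{T_{x}}$ changes can be recognised as terminal by looking at $O(d)$ points.

Join two points of $J$ if they lie in a common monomial of $f$. If $y$ and $z$ are joined, then $\omega\mapsto\partial_{y}\partial_{z}f_{\omega}$ is a nonzero function of degree at most $d$. By \eqref{SZ}, both are points of $f_{\omega}$ for a proportion at least $2^{-d}$ of the sets $\omega$. Each $f_{\omega}$ has at most $2^{R-1}$ points, so $y$ has at most $2^{d}2^{R-1}\mu(u_{y})=O(1)$ neighbours. Hence the set $\Gamma$ of points within distance $2^{R-1}$ of $x$ in this graph has size $O(1)$. By Lemma~\ref{connected}(a), whenever $x$ is a point of $f_{\omega}$, all the points of $f_{\omega}$ lie in $\Gamma$.

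Write $c=c_{T_{x}}$ and $r=r_{x}$. Let $P$ be the point set of $c$, let $N=|P|$, and let $Q$ be the union of the point sets of the functions $u_{y}$, $y\in\Gamma$. Since $c(\omega)$ is a coefficient of $u_{x}(\omega)$, we have $P\subseteq Q$ and $2^{-N}\leq\mu(c)\leq\mu(u_{x})$. So Theorem~\ref{inner} gives
\[
d-R-s\leq N\leq|Q|=O(d).
\]
Let $E$ be the set of edges of $2^{P}$ across which $c$ changes. Since $\deg c\leq d-r$, inequality \eqref{NS} gives
\begin{equation}\label{edges}
|E|=2^{N-1}I(c)\geq N2^{N+r-d}.
\end{equation}

Call an edge \emph{bad} if it is inner for some $y\in\Gamma$. This depends only on the intersections of its ends with $Q$. If $c$ changes across an edge $\{\omega,\omega'\}$ which is not terminal, then $f_{\omega}$ and $f_{\omega'}$ are distinct and nonconstant, and $x$ is a point of at least one of them. By Lemma~\ref{connected}(b), the edge is bad.

For $e\in E$, let $\delta_{e}$ be the proportion of sets $Z\subseteq Q\sm P$ such that adding $Z$ to both ends of $e$ produces a bad edge. By Theorem~\ref{inner}, the cube $2^{Q}$ has $o(d2^{|Q|-d})$ bad edges. So $\sum_{e}\delta_{e}=o(d2^{N-d})$, and by \eqref{edges} the average of $\delta_{e}$ over $E$ is $o(1)$.

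Now generate the random chain by giving the elements independent uniform arrival times in $[0,1]$. Let $e\in E$, and let its lower end have size $a$. The probability that the chain has an edge which is not bad and whose trace on $P$ is $e$ equals
\begin{equation}\label{integral}
\int_{0}^{1}p^{a}(1-p)^{N-1-a}\bigl(1-\delta_{e}(p)\bigr)\,dp.
\end{equation}
Here $\delta_{e}(p)$ is the probability of producing a bad edge when $Z$ contains each element of $Q\sm P$ independently with probability $p$. The sum of \eqref{integral} over $e\in E$ is at most $\tau_{x}$.

Keep only the range $p=\frac12+t/\sqrt{N}$ with $|t|\leq A$. There the Cauchy--Schwarz inequality gives
\[
\delta_{e}(p)\leq\sqrt{\delta_{e}}\,\bigl(1+4t^{2}/N\bigr)^{|Q|/2}\leq K\sqrt{\delta_{e}},\qquad K=O(1).
\]
The range is symmetric under $p\mapsto1-p$. By the inequality of arithmetic and geometric means, the integral of $p^{a}(1-p)^{N-1-a}$ over it is at least that of $(p(1-p))^{(N-1)/2}$, namely
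\[
\theta:=\frac{2^{1-N}}{\sqrt{N}}\int_{-A}^{A}\left(1-\frac{4t^{2}}{N}\right)^{(N-1)/2}dt=(1+o(1))\,\gamma_{A}\frac{2^{1-N}}{\sqrt{N}}.
\]
So \eqref{integral} is at least $(1-K\sqrt{\delta_{e}})\,\theta$, trivially so if this is negative. The average of $\sqrt{\delta_{e}}$ is $o(1)$, by concavity. Summing over $E$ and using \eqref{edges}, we obtain
\[
\tau_{x}\geq(1-o(1))\,|E|\,\theta\geq(1-o(1))\,\gamma_{A}2^{r+1-d}\sqrt{N}.
\]
As $N\geq d-R-s$, the Claim follows.

\smallskip
The Claim and \eqref{budget} give $|J|\leq(1+o(1))2^{d-1}/(\gamma_{A}\sqrt{d})$. Together with \eqref{outside}, this yields
\[
\limsup_{d\to\infty}\frac{M(d)\sqrt{d}}{2^{d}}\leq\frac{1}{2\gamma_{A}}+\varepsilon_{R}+\frac{4^{R}\sqrt{s+1}}{2^{s/2}}.
\]
Let $A\to\infty$ and $s\to\infty$, and then let $R\to\infty$. Since $\gamma_{A}\to\sqrt{\pi/2}$ and $\varepsilon_{R}\to0$, the right side tends to $1/\sqrt{2\pi}$.
\end{proof}

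\end{document}
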